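\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title[Large values of either sign]{Large values of either sign of the Riemann zeta function on the critical line: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kalpokas, Korolev and Steuding bounded from below the moments of $\zeta(\frac12+it)$ at generalized Gram points and deduced that its real values are unbounded in both directions. We give a short proof of both results, based on the approximate functional equation and one summation by parts. It yields the moment bound on each half-line separately, and it removes the Riemann hypothesis from their conditional estimate.
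\end{abstract}

\maketitle

{\small \noindent {\sc Keywords:} Riemann zeta-function, Gram points, discrete moments, large values}
\bigskip

\section{Introduction and statement of the main results}

This note concerns the directions in which the curve $t\mapsto\zeta(\frac12+it)$ travels far from the origin. The resonance method of Soundararajan \cite{sou} gives
\[
\max_{T\leqslant t\leqslant 2T}|\zeta(\tfrac12+it)|\geqslant\exp\left((1+o(1))\sqrt{\frac{\log T}{\log\log T}}\right),
\]
but this leaves the argument of the large value undetermined. Kalpokas, Korolev and Steuding \cite{KKS} proved that every direction occurs, the negative real axis included. Their proof rests on a lower bound for discrete moments. Our purpose is to obtain both the moment bound and its consequence by a simpler argument.
\smallskip

Write the functional equation as $\zeta(s)=\Delta(s)\zeta(1-s)$. For real $\phi$, the generalized Gram points $t_1(\phi)<t_2(\phi)<\cdots$ of Kalpokas and Steuding \cite{Kalp} are the positive solutions of
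\[
\Delta(\tfrac12+it)=e^{2i\phi}.
\]
At such a point the conjugate of $\zeta(\frac12+it)$ is $e^{-2i\phi}\zeta(\frac12+it)$, so that
\[
A(t):=e^{-i\phi}\zeta(\tfrac12+it)
\]
is real. As in \cite{KKS}, the points with $A\geqslant0$ are denoted by $t_n^+(\phi)$ and those with $A<0$ by $t_n^-(\phi)$.

Using the method of Rudnick and Soundararajan \cite{RS} with a non-negative weight, we bound the moments over each of these two sets.

\begin{Theorem}\label{Th1}
Let $k\geqslant1$ be rational. For either sign, every real $\phi$ and all sufficiently large $T$,
\[
\sum_{0<t_n^{\pm}(\phi)\leqslant T}\left|\zeta(\tfrac12+it_n^{\pm}(\phi))\right|^{2k}\gg_k T(\log T)^{k^2+1}.
\]
\end{Theorem}

\noindent This contains \cite[Theorem 1]{KKS}, which is the same bound for the sum over all $t_n(\phi)$. In \cite{KKS} the signs are separated only for $k=\frac32$, by means of an asymptotic formula for the third moment. That formula is neither needed nor reproved here. Since $k$ is now at our disposal, large values follow at once.

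\begin{Corollary}\label{Cor1}
Let $C>0$. For either sign, every real $\phi$ and all sufficiently large $T$,
\[
\max_{0<t_n^{\pm}(\phi)\leqslant T}\left|\zeta(\tfrac12+it_n^{\pm}(\phi))\right|\gg_C(\log T)^{C}.
\]
In particular, the real values of $\zeta(\frac12+it)$ are bounded neither above nor below.
\end{Corollary}

\noindent This contains both parts of \cite[Corollary 1]{KKS}, where the exponent is $\frac54$ unconditionally and $\frac32-\delta$ on the Riemann hypothesis.

A few more lines, together with Soundararajan's choice of resonator, give much larger values.

\begin{Theorem}\label{Th2}
For either sign and every real $\phi$, as $T\to\infty$,
\[
\max_{0<t_n^{\pm}(\phi)\leqslant T}\left|\zeta(\tfrac12+it_n^{\pm}(\phi))\right|\geqslant\exp\left(\Bigl(\frac12+o(1)\Bigr)\sqrt{\frac{\log T}{\log\log T}}\right).
\]
\end{Theorem}

\noindent Without control of the sign, and off the imaginary axis, this is \cite[Corollary 2]{KKS}. Both restrictions were removed by Hough \cite{Hough}, whose theorem is stated with the better constant $1$ in place of $\frac12$ and also implies Corollary \ref{Cor1}. So for these two statements our contribution is only the proof. Hough modifies the methods of \cite{KKS}: he compares signed and unsigned first moments, and has to analyse the convolution of the resonator with a fractional divisor function.

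In \cite{KKS}, sums over Gram points are evaluated by contour integration. This calls for lower bounds for $|\Delta(s)-e^{2i\phi}|$, versions of lemmas of Ng and Gonek, and growth estimates for $\zeta(s)$ in the critical strip. We need none of these, nor any upper bound for moments of $\zeta$. We return instead to the way Titchmarsh \cite{Tit34} found the mean value of $\zeta$ at Gram points. The points have spacing about $2\pi/\log T$, so $e^{i\lambda t}$ cancels over them as long as $|\lambda|$ stays well below $\log T$ and is not too close to $0$. The approximate functional equation only involves $|\lambda|\leqslant\frac12\log T$, which leaves room for Dirichlet polynomials of length $T^{1/4}$.

Section 2 contains two elementary lemmas. In Section 3 we establish a mean value formula, Proposition \ref{Prop1}, and deduce Theorem \ref{Th1} and Corollary \ref{Cor1}. Theorem \ref{Th2} is derived from the same formula in Section 4.

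\section{Preliminaries}

Throughout, $T$ is large, $L=\log T$ and $t_n=t_n(\phi)$. All estimates are uniform in $\phi$. Replacing $\phi$ by $\phi+\pi$ keeps the points $t_n$ and changes $A$ into $-A$, so \emph{it suffices to treat the sign $+$}. We put $A_+=\max(A,0)$.

We quote two classical formulae (see \cite[Chapter IV]{Tit}). The first is the approximate functional equation of Hardy and Littlewood,
\begin{equation}\label{afe}
\zeta(\tfrac12+it)=\sum_{m\leqslant\sqrt{t/2\pi}}\frac{m^{-it}+\Delta(\frac12+it)\,m^{it}}{\sqrt m}+O(t^{-1/4}).
\end{equation}
The second is Stirling's formula in the form $\Delta(\frac12+it)=e^{-2i\vartheta(t)}$, where $\vartheta$ is real, $\vartheta'(t)\sim\frac12\log t$ and $\vartheta''(t)\sim1/(2t)$ as $t\to\infty$.

Thus the $t_n$ are the solutions of $\vartheta(t)+\phi\in\pi\Z$. By the mean value theorem, for $t_n\in(T/2,T]$ the gaps $t_{n+1}-t_n$ are decreasing and equal to $(2\pi+o(1))/L$. The number $N$ of these points therefore satisfies $N\asymp TL$. We denote the average over them by
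\[
\langle f\rangle=\frac1N\sum_{T/2<t_n\leqslant T}f(t_n).
\]

The first lemma is a case of the Kusmin--Landau inequality (see \cite[Theorem 2.1]{GK}). We include the usual proof.

\begin{Lemma}\label{KL}
If $0<|\lambda|\leqslant\frac34L$ and $I\subset(T/2,T]$ is an interval, then
\[
\frac1N\sum_{t_n\in I}e^{i\lambda t_n}\ll\frac1{T|\lambda|}.
\]
\end{Lemma}

\begin{proof}
We may take $\lambda>0$. The numbers $w_n=\frac12\lambda(t_{n+1}-t_n)$ decrease, lie in $(0,\frac45\pi)$ and are $\asymp\lambda/L$. We have
\[
e^{i\lambda t_n}=\gamma_n\bigl(e^{i\lambda t_{n+1}}-e^{i\lambda t_n}\bigr),\qquad
\gamma_n=\frac1{e^{2iw_n}-1}=-\frac12-\frac i2\cot w_n.
\]
Here $\gamma_n\ll L/\lambda$. Since $\cot w_n$ is monotonic, the total variation of $\gamma_n$ is $\ll L/\lambda$ as well. Summation by parts bounds the sum by $O(L/\lambda)$, and $N\asymp TL$.
\end{proof}

For $\alpha\geqslant0$ let $d_\alpha(n)$ be the Dirichlet coefficients of $\zeta(s)^\alpha$. The function $d_\alpha$ is multiplicative with $d_\alpha(p^j)=\binom{\alpha+j-1}{j}\geqslant0$, and $d_\alpha*d_\beta=d_{\alpha+\beta}$. The following standard estimate needs only Rankin's trick.

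\begin{Lemma}\label{div}
For fixed $\alpha,\beta\geqslant0$ and large $x$,
\[
\sum_{n\leqslant x}\frac{d_\alpha(n)d_\beta(n)}{n}\asymp(\log x)^{\alpha\beta}.
\]
\end{Lemma}

\begin{proof}
The series $G(\delta)=\sum_n d_\alpha(n)d_\beta(n)n^{-1-\delta}$ has Euler factors $1+\alpha\beta p^{-1-\delta}+O(p^{-2})$, each at least $1$. Hence $G(\delta)\asymp\zeta(1+\delta)^{\alpha\beta}\asymp\delta^{-\alpha\beta}$ uniformly for $0<\delta\leqslant1$. With $\delta=1/\log x$ and any $K>1$, our sum lies between $G(K\delta)-e^{1-K}G(\delta)$ and $eG(\delta)$. Take for $K$ a large constant.
\end{proof}

\section{The key proposition}

We call $X(t)=\sum_a x_aa^{it}$ a \emph{short polynomial} if $a$ runs over the positive integers up to $T^{1/4}$. For two short polynomials $X$ and $Y$, with coefficients $x_a$ and $y_b$, set
\[
\|X\|^2=\sum_a|x_a|^2,\qquad B(X,Y)=\sum_{m,b}\frac{x_{mb}\overline{y_b}}{\sqrt m}.
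\]
The next statement takes the place of the key proposition in \cite[Section 3]{KKS}.

\begin{Proposition}\label{Prop1}
Short polynomials $X$, $Y$ satisfy
\begin{equation}\label{mean0}
\langle|X|^2\rangle\ll\|X\|^2
\end{equation}
and
\begin{equation}\label{mean1}
\langle AX\overline Y\rangle=e^{-i\phi}B(X,Y)+e^{i\phi}\overline{B(Y,X)}+O(\|X\|\,\|Y\|),
\end{equation}
with absolute implied constants.
\end{Proposition}

\subsection{Proof of Proposition \ref{Prop1}}

Let $g\ne h$ be positive integers, the smaller at most $T^{1/4}$ and the larger at most $T^{3/4}$. Then $\frac12T^{-1/4}\leqslant|\log(g/h)|\leqslant\frac34L$, and Lemma \ref{KL} gives
\begin{equation}\label{off}
\frac1N\sum_{t_n\in I}(g/h)^{it_n}\ll T^{-3/4}
\end{equation}
for every interval $I\subset(T/2,T]$. Moreover, by Cauchy's inequality,
\begin{equation}\label{cauchy}
\sum_{a,b}|x_ay_b|\leqslant T^{1/4}\|X\|\,\|Y\|.
\end{equation}
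On expanding $|X|^2$, these two bounds give (\ref{mean0}).

Now let $a,b\leqslant T^{1/4}$. For $t=t_n\in(T/2,T]$, formula (\ref{afe}) yields
\[
A(t)\Bigl(\frac ab\Bigr)^{it}=\sum_{m\leqslant\sqrt{t/2\pi}}\frac1{\sqrt m}\left(e^{-i\phi}\Bigl(\frac a{mb}\Bigr)^{it}+e^{i\phi}\Bigl(\frac{ma}b\Bigr)^{it}\right)+O(T^{-1/4}).
\]
We average over $t_n$. A given $m$ is present when $t_n\geqslant2\pi m^2$, that is, for $t_n$ in an interval. By (\ref{off}), the terms whose fraction differs from $1$ contribute
\[
\ll T^{-3/4}\sum_{m\leqslant\sqrt T}m^{-1/2}\ll T^{-1/2}.
\]
If a fraction equals $1$, then $m\leqslant T^{1/4}$, and this $m$ is present for every $t_n\in(T/2,T]$. Hence
\[
\bigl\langle A(t)(a/b)^{it}\bigr\rangle=e^{-i\phi}\sqrt{b/a}\;\mathbf 1_{b\mid a}+e^{i\phi}\sqrt{a/b}\;\mathbf 1_{a\mid b}+O(T^{-1/4}).
\]
Multiplying by $x_a\overline{y_b}$, summing and using (\ref{cauchy}), we obtain (\ref{mean1}). \qed

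\subsection{Proof of Theorem \ref{Th1}}

Write $k=u/v$ with positive integers $u,v$, and let $\xi=T^{1/(8u)}$. Implied constants may now depend on $k$. As in \cite{KKS}, we imitate powers of the zeta-function by integer powers of a single polynomial, a device that also appears in Heath-Brown's work \cite{HB}. For $\alpha\in\{k-1,k-\frac12,k\}$ put
\[
D_\alpha(t)=\Biggl(\sum_{n\leqslant\xi}\frac{d_{1/(2v)}(n)}{\sqrt n}\,n^{it}\Biggr)^{2v\alpha}=\sum_n\frac{c_\alpha(n)}{\sqrt n}\,n^{it}.
\]
The exponent $2v\alpha$ is an integer between $0$ and $2u$, so $D_\alpha$ is short. We have $0\leqslant c_\alpha(n)\leqslant d_\alpha(n)$ for all $n$, and $c_\alpha(n)=d_\alpha(n)$ for $n\leqslant\xi$. Since $\sum_{b\mid n}d_\beta(b)=d_{\beta+1}(n)$, Lemma \ref{div} with $x=\xi$ and $x=T$ gives
\begin{equation}\label{sizes}
\|D_\alpha\|^2\asymp L^{\alpha^2},\qquad
B(D_\alpha,D_\beta)=\sum_n\frac{c_\alpha(n)}n\sum_{b\mid n}c_\beta(b)\asymp L^{\alpha(\beta+1)}.
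\end{equation}

The sign of $A$ is detected by the weight
\[
W=|D_{k-1/2}|^2+\Re\bigl(e^{i\phi}D_k\overline{D_{k-1}}\bigr).
\]
Because $|D_kD_{k-1}|=|D_{k-1/2}|^2=|D_k|^{2-1/k}$, it satisfies
\begin{equation}\label{W}
0\leqslant W\leqslant2|D_k|^{2-1/k}.
\end{equation}
As $A(t_n)$ is real, (\ref{mean1}) and (\ref{sizes}) give
\begin{align*}
\langle AW\rangle={}&B(D_k,D_{k-1})+\cos(2\phi)\,B(D_{k-1},D_k)\\
&+2\cos(\phi)\,B(D_{k-1/2},D_{k-1/2})+O\bigl(L^{k^2-k+1/2}\bigr).
\end{align*}
By (\ref{sizes}), the three values of $B$ have the orders $L^{k^2}$, $L^{k^2-1}$ and $L^{k^2-1/4}$. The first one dominates, so $\langle AW\rangle$ is positive and of order $L^{k^2}$. Now (\ref{W}) and H\"older's inequality show that
\[
L^{k^2}\ll\langle AW\rangle\leqslant2\bigl\langle A_+|D_k|^{2-1/k}\bigr\rangle
\leqslant2\bigl\langle A_+^{2k}\bigr\rangle^{1/(2k)}\bigl\langle|D_k|^2\bigr\rangle^{1-1/(2k)}.
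\]
Finally, $\langle|D_k|^2\rangle\ll L^{k^2}$ by (\ref{mean0}) and (\ref{sizes}). Therefore
\begin{equation}\label{final}
\bigl\langle A_+^{2k}\bigr\rangle\gg L^{k^2},
\end{equation}
and multiplication by $N\asymp TL$ completes the proof. \qed
\medskip

\textsc{Remark.} The second term of $W$ corresponds to the test function of \cite{KKS}, and is enough if the signs are not separated. The first term makes the weight non-negative, at a cost smaller than the main term by a factor $L^{1/4}$. It plays the part of the comparison between signed and unsigned moments in \cite{KKS} and \cite{Hough}.

\subsection{Proof of Corollary \ref{Cor1}}

By (\ref{final}), some $t_n\in(T/2,T]$ has $A_+(t_n)\gg L^{k/2}$. Take an integer $k\geqslant2C$. The last assertion is the case $\phi=0$. \qed

\section{Rotating the resonator}

Let $H$ be the maximum of $A_+(t_n)$ over $T/2<t_n\leqslant T$. We show that any resonator with non-negative coefficients works in every direction, up to the loss of one logarithm: if $R(t)=\sum_nr(n)n^{it}$ is short, $r(n)\geqslant0$ and $\|R\|=1$, then
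\begin{equation}\label{res}
B(R,R)\ll(H+1)L.
\end{equation}

\subsection{Proof of (\ref{res})}

Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity. For real $\psi$ put $R_\psi(t)=\sum_nr(n)e^{i\psi\Omega(n)}n^{it}$. (The angle $\psi=\pi$ corresponds to the M\"obius twist used in \cite{sou} to find small values.) Then $\|R_\psi\|=1$ and
\[
B(R_\psi,R_\psi)=\sum_{0\leqslant j\leqslant L}\rho_je^{ij\psi},\qquad
\rho_j=\sum_{\Omega(m)=j}\ \sum_b\frac{r(mb)r(b)}{\sqrt m}\geqslant0,
\]
with $\rho_0=1$. Since $\langle A|R_\psi|^2\rangle\leqslant H\langle|R_\psi|^2\rangle$, Proposition \ref{Prop1} provides an absolute constant $K$ such that
\[
\sum_{0\leqslant j\leqslant L}\rho_j\cos(j\psi-\phi)\leqslant K(H+1)\qquad\text{for all }\psi.
\]
We now argue as in Carath\'eodory's coefficient inequality. For an integer $1\leqslant\ell\leqslant L$, multiply by $1+\cos(\ell\psi-\phi)\geqslant0$ and average over $0\leqslant\psi\leqslant2\pi$. This gives $\cos\phi+\frac12\rho_\ell\leqslant K(H+1)$. Hence $B(R,R)=\sum_j\rho_j\ll(H+1)L$. \qed

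\subsection{Proof of Theorem \ref{Th2}}

Soundararajan \cite[Theorem 2.1]{sou} showed that, as $M\to\infty$,
\[
\max_r\Biggl|\sum_{mb\leqslant M}\frac{r(b)\overline{r(mb)}}{\sqrt m}\Biggr|=\exp\left((1+o(1))\sqrt{\frac{\log M}{\log\log M}}\right),
\]
the maximum being over all $r$ with $\sum_{n\leqslant M}|r(n)|^2=1$. Replacing $r$ by $|r|$, we see that it is attained at a non-negative $r$. Insert this $r$ in (\ref{res}), with $M=T^{1/4}$. The factor $L$ is absorbed by the $o(1)$. \qed
\medskip

\textsc{Remark.} Inequality (\ref{res}) also leads to Corollary \ref{Cor1} without Lemma \ref{div}, Theorem \ref{Th1} or the theorem just quoted. Take
\[
R(t)=\prod_{p\leqslant L/6}\frac{1+p^{it}}{\sqrt2}.
\]
This polynomial has norm $1$, and it is short because $\prod_{p\leqslant L/6}p\leqslant4^{L/6}\leqslant T^{1/4}$. By multiplicativity and Chebyshev's lower bound for the number of primes,
\[
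B(R,R)=\prod_{p\leqslant L/6}\Bigl(1+\frac1{2\sqrt p}\Bigr)\geqslant\exp\Bigl(\frac{c\sqrt L}{\log L}\Bigr)
\]
for some $c>0$. So $H$ exceeds any fixed power of $L$ once $T$ is large.

\end{document}
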